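\documentclass{amsart}
\usepackage{amsmath, amssymb, amsthm}

\theoremstyle{plain}
\newtheorem{prop}{Proposition}
\newtheorem{lemm}[prop]{Lemma}
\newtheorem{ques}[prop]{Question}
\theoremstyle{definition}
\newtheorem*{defi}{Definition}
\numberwithin{equation}{section}

\let\le=\leqslant
\let\ge=\geqslant
\newcommand{\s}{\sigma}
\newcommand{\inv}{^{-1}}
\newcommand{\w}[1]{\mathtt{#1}}
\newcommand{\ul}[1]{\underline{#1}}
\newcommand{\rvr}{\curvearrowright}
\newcommand{\rvl}{\curvearrowleft}
\newcommand{\eq}{\leftrightarrow}
\newcommand{\der}{\Rightarrow}
\newcommand{\dv}{\preccurlyeq}

\begin{document}

\title{Short proofs for word reversing in braid groups}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Dehornoy and Wiest showed that word reversing and monotone equivalence can
turn one braid word into arbitrarily long freely reduced words, and they
bounded the growth when left reversing is excluded. We give shorter proofs of
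these results. The counterexample comes from six moves and a symmetry. The
linear bound for right reversing comes from a weight on crossings, which also
improves its constant. The bounds involving monotone equivalence come from one
least common multiple.
\end{abstract}

\maketitle

The purpose of this note is to simplify the proofs of the two main results
of~\cite{DW}, which concern the length of the braid words produced by
\emph{word reversing}.

Reversing rewrites a word so as to bring its positive letters to one side and
its negative letters to the other. It computes least common multiples and
solves the word problem of the braid group~\cite{Dff}; see~\cite{Dia} for a
survey. Together with monotone equivalence, it also generates the handle
reduction algorithm~\cite{Dfo}, whose space complexity led to

\begin{ques} \cite[Question~1]{DW} \label{Q:Main}
Fix the number of strands. If freely reduced words are derived from a word of
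length~$\ell$ by left reversing, right reversing and monotone equivalence, must
their length be $O(\ell)$?
\end{ques}

The first result of Dehornoy and Wiest is that there is no bound at all.

\begin{prop} \cite[Proposition~2]{DW} \label{P:Counter}
Left reversing, right reversing and monotone equivalence lead from the
$4$~strand word $\s_2\inv\s_1\s_3\s_2$ to freely reduced words of unbounded
length. This remains true if every step has to be followed by free reduction.
\end{prop}

Their second result is that bounds do exist without left reversing. Throughout,
we assume $n\ge2$ and put
$$N=\tfrac12 n(n-1),\qquad E=(n-2)2^n+2.$$

\begin{prop} \cite[Proposition~3]{DW} \label{P:Bound}
Consider $n$~strand braid words $w$ and~$w'$, with $w$ of length~$\ell$.\\
(i) If $w'$ comes from~$w$ by right reversing, then $|w'|\le\frac12 3^n\ell$.\\
(ii) If $w'$ comes from~$w$ by right reversing and monotone equivalence, $w'$
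is positive--negative, and $n\ge3$, then $|w'|\le(N-1)\ell$.\\
(iii) If $w'$ comes from~$w$ by right reversing and monotone equivalence, then
$|w'|\le2^{N\ell}$.
\end{prop}

The condition $n\ge3$ in~(ii) is implicit in~\cite{DW}; it is necessary, since
$N-1=0$ for $n=2$. In~(i), our proof gives the smaller constant $N+E$.

The only earlier proofs we know of are the original ones, and we compare with
them. In~\cite{DW}, Proposition~\ref{P:Counter} is a computation in $13$~steps.
We keep its first five steps, add one commutation, and get the rest by
symmetry. This also explains the example, as a trivial cancellation in a
dihedral Artin group. A variant in which commutators such as
$\s_1\s_3\s_1\inv\s_3\inv$ are forbidden takes $28$~steps in~\cite{DW}, and
takes eight here, from a shorter initial word.

The main simplification concerns Proposition~\ref{P:Bound}. The original proof
of~(i) deletes strands, inducts on~$n$, follows the inheritance of crossings
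along a whole reversing sequence, and then decomposes paths in a planar
reversing grid. We keep its notion of a layered word, and replace the rest by a
weight that never increases and an induction on the number of steps. The
original proofs of (ii) and~(iii) are separate, and use the grid again, the
compatibility of reversing with equivalence~\cite{Dff}, and a closure theorem
from~\cite{Dfo}. We deduce both from one upper bound for the prefixes of~$w$.
The only outside result used in this note is Garside's theory of least common
multiples, recalled in Section~\ref{S:Rev}, and it is needed for (ii) and~(iii)
only.

The last section shows that a change of weight lowers the constant in~(i) to
$n^{O(\log n)}$.


\section{Word reversing} \label{S:Rev}

The braid group~$B_n$ has generators $\s_1,\ldots,\s_{n-1}$ and relations
$\s_i\s_j=\s_j\s_i$ for $|i-j|\ge2$ and $\s_i\s_j\s_i=\s_j\s_i\s_j$ for
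$|i-j|=1$. Braid words are written with the \emph{positive} letters~$\s_i$ and
the \emph{negative} letters~$\s_i\inv$. The length of~$w$ is denoted by~$|w|$,
and a subword always consists of consecutive letters. A word is
\emph{positive--negative} if it is $vu\inv$ with $u,v$ positive.

\begin{defi}
A step of \emph{right reversing} (first row) or of \emph{left reversing} (second
row) replaces a subword according to the following table, where $\varepsilon$
is the empty word.
$$
\begin{array}{c|ccc}
 & \ i=j\ & \ |i-j|\ge2\ & |i-j|=1\\ \hline
\rule{0pt}{11pt}\s_i\inv\s_j & \varepsilon & \s_j\s_i\inv & \s_j\s_i\s_j\inv\s_i\inv\\[2pt]
\s_i\s_j\inv & \varepsilon & \s_j\inv\s_i & \s_j\inv\s_i\inv\s_j\s_i
\end{array}
$$
A step of \emph{monotone equivalence} replaces one side of a defining relation
by the other, or does the same with the inverses of the two sides. We write
$w\rvr w'$, $w\rvl w'$ and $w\eq w'$, respectively, if finitely many steps of
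the given kind transform $w$ into~$w'$.
\end{defi}

None of these steps changes the braid represented by a word. Free reduction is
the case $i=j$ of left and right reversing.

Let $B_n^+$ be the monoid of braids represented by positive words, and write
$x\dv y$ for $x\inv y\in B_n^+$. This is a partial order on~$B_n$, invariant
under left multiplication. The exponent sum $h\colon B_n\to\mathbb Z$ is
increasing for it. The following facts are classical; see \cite{Gar} and
\cite[Chapter~9]{Eps}.
\begin{itemize}
\item[(G1)] Any two braids $x,y$ have a least upper bound $x\vee y$. We have
$\s_i\vee\s_j=\s_i\s_j$ for $|i-j|\ge2$, and $\s_i\vee\s_j=\s_i\s_j\s_i$ for
$|i-j|=1$.
\item[(G2)] The half twist~$\Delta$ satisfies $h(\Delta)=N$, $\s_i\dv\Delta$
for all~$i$, and $\Delta\inv B_n^+\Delta=B_n^+$. In particular, $x\dv y$
implies $x\Delta\dv y\Delta$.
\end{itemize}


\section{Two counterexamples}

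In this section $n=4$. As in~\cite{DW}, the letters $\w a,\w b,\w c$ stand for
$\s_1,\s_2,\s_3$ and capitals for their inverses. Every step is followed by
free reduction, and $\der$ denotes a sequence of such steps, of any of the
three kinds. The relation~$\der$ has two evident symmetries. The
\emph{flip}~$\phi$ exchanges $\w a$ with~$\w c$ and $\w A$ with~$\w C$. Reading
words backwards exchanges left and right reversing.

Here is the idea. The braids $p=\s_1\s_3$ and $b=\s_2$ satisfy the dihedral
relation $pbpb=bpbp$ (see \cite{Cri} for such embeddings). Reversing with
respect to this relation, first to the right and then to the left, turns
$b\inv pb$ into $pp\inv\cdot b\inv pb\cdot pp\inv$. This is the analogue of the
trivial example (2.1) of~\cite{DW}, and free reduction would undo it. But if
$p$ is spelled $\w{ac}$ and $p\inv$ is spelled $\w{AC}$, then $pp\inv$ becomes
the freely reduced word $\w{acAC}$.

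\begin{proof}[Proof of Proposition~\ref{P:Counter}]
Put $\w p=\w{ac}$ and $\w P=\w{AC}$, so that the initial word is $\w{Bpb}$.
Underlining the subword to be replaced, we have
\begin{align*}
\w{\ul{Ba}cb}&\rvr\w{abA\ul{Bc}b}\rvr\w{ab\ul{Ac}bC}\rvr\w{abc\ul{Ab}C}\\
&\rvr\w{a\ul{bcb}aBAC}\eq\w{acb\ul{ca}BAC}\eq\w{acbacBAC}.
\end{align*}
The only free reduction is that of $\w{Bb}$ in the second step. This proves the
first half of
\begin{equation} \label{E:Half}
\w{Bpb}\der\w p\cdot\w{bpB}\cdot\w P,\qquad\qquad
\w{bpB}\der\w P\cdot\w{Bpb}\cdot\w p.
\end{equation}
Reading backwards and flipping fixes each of $\w p,\w P,\w b,\w B$, so it turns
the first half into the second. The seven words displayed above neither begin
with~$\w c$ nor end with~$\w A$. Hence the first derivation causes no further
cancellation when it is performed between a letter~$\w C$ and a letter~$\w a$.
By symmetry, the same holds for the second one between $\w c$ and~$\w A$.
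Therefore \eqref{E:Half} gives, for every $k\ge0$,
$$(\w{pP})^k\,\w{Bpb}\,(\w{pP})^k
\der(\w{pP})^k\w p\,\w{bpB}\,\w P(\w{pP})^k
\der(\w{pP})^{k+1}\,\w{Bpb}\,(\w{pP})^{k+1},$$
and all these words are freely reduced.
\end{proof}

Following~\cite{DW}, call a freely reduced word \emph{strongly reduced} if it
has no subword $\s_i^e\s_j^d\s_i^{-e}$ with $|i-j|\ge2$ and $d,e=\pm1$.
Unbounded growth is possible even among such words~\cite[Proposition~6]{DW}.
The next derivation was extracted from the one given there. It produces the
same periodic factor, up to cyclic permutation, from an initial word of
length~$7$ instead of~$12$.

\begin{prop}
There are derivations from $x=\w{CAbcaBC}$ to words of unbounded length that
pass through strongly reduced words only.
\end{prop}

\begin{proof}
Put $y=\w{BCBcba}$. Then
\begin{align*}
\w{CAbc\ul{aB}C}
&\rvl\w{CAbcBAb\ul{aC}}\rvl\w{CAbcBA\ul{bC}a}\rvl\w{C\ul{Ab}cBACBcba}\\
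&\rvr\w{CbaB\ul{Ac}BACBcba}\rvr\w{CbaBc\ul{ABA}CBcba}\\
&\eq\w{Cb\ul{aB}cBABCBcba}\rvl\w{\ul{CA}bacBABCBcba}\eq\phi(x)\,y.
\end{align*}
Flipping, we get $\phi(x)\der x\,\phi(y)$, hence $x\der x\,(\phi(y)y)^k$ for
all~$k$. At each stage, the current word is one of the above words or its flip,
followed by copies of $y$ and~$\phi(y)$. All these factors end with a letter
from $\{\w a,\w A,\w c,\w C\}$, none has three consecutive letters from this
set, and $y$ and~$\phi(y)$ begin with~$\w B$. So every word met is strongly
reduced.
\end{proof}


\section{A length bound for right reversing}

We now prove Proposition~\ref{P:Bound}(i). Each letter of a braid word is a
crossing of two strands. If the strands are numbered from $1$ to~$n$ in some
way, then before and after each letter we can list their numbers from left to
right, and $\s_i^{\pm1}$ exchanges the entries in positions $i$ and~$i+1$.

\begin{defi}
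A positive word is \emph{simple} if any two of its strands cross at most once.
A \emph{block} is a simple word or the inverse of a simple word. A numbering of
the strands of a word is \emph{admissible} if each positive letter exchanges an
increasing pair of entries, and each negative letter a decreasing pair.
\end{defi}

Single letters and the empty word are blocks, and a block has length at
most~$N$. Admissible numberings are a combinatorial form of the layered
diagrams of~\cite{DW}. Crossings are also labelled by their two strands
in~\cite{AD}, for a different purpose.

\begin{lemm} \label{L:Weight}
Let $u$ and~$v$ be simple, and assume $u\inv v\rvr m$. Then $|m|\le E$, and
every positive or negative subword of~$m$ is a block.
\end{lemm}

\begin{proof}
Number the strands so that the list between $u\inv$ and~$v$ is $1,\ldots,n$.
This numbering is admissible, because $u$ and~$v$ are simple. Consider a
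crossing of two strands $x<y$. Call a strand~$s$ \emph{free} for this crossing
if $s<x$ and $s$ passes to the left of it, or if $s>y$ and $s$ passes to the
right of it. A crossing with $f$ free strands gets the \emph{weight}~$2^f$. The
weight of a word is the sum of the weights of its crossings, so it is at least
the length.

We claim that a right reversing step keeps the numbering admissible and does
not increase the weight. The lists outside the replaced subword do not change,
so only that subword matters. If $i=j$, two crossings disappear. If
$|i-j|\ge2$, each of the two crossings keeps the same strands on its left and
on its right. There remains the step
$\s_i\inv\s_{i+1}\rvr\s_{i+1}\s_i\s_{i+1}\inv\s_i\inv$. By admissibility, the
entries in positions $i,i+1,i+2$ evolve as follows, for some $x<y<z$:
\begin{equation} \label{E:Hexagon}
\begin{array}{ll}
\text{before the step:}& yxz\to xyz\to xzy,\\[2pt]
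\text{after the step:}& yxz\to yzx\to zyx\to zxy\to xzy.
\end{array}
\end{equation}
For the step that reverses $\s_{i+1}\inv\s_i$, read both rows backwards. The
second row is admissible. Let $\alpha$, $\beta$, $\gamma$ be the numbers of
strands other than $x,y,z$ that are free for the crossings $xy$, $yz$, $xz$,
respectively. These numbers do not depend on the row, and a strand that is free
for $xz$ is free for the other two, so $\gamma\le\alpha$ and $\gamma\le\beta$.
In the first row, $z$ is free for~$xy$ and $x$ is free for~$yz$. In the second
row, none of $x,y,z$ is free for any crossing. Thus the weight passes from
$$2^{\alpha+1}+2^{\beta+1}\qquad\text{to}\qquad
2^\alpha+2^\beta+2\cdot2^\gamma,$$
which proves the claim.

In $u\inv v$, two strands $x<y$ cross at most twice, each time with at most
$n-1-(y-x)$ free strands. Grouping the pairs according to $k=n-(y-x)$, we
obtain
$$|m|\le\sum_{x<y}2^{\,n-(y-x)}=\sum_{k=1}^{n-1}k\,2^k=E.$$
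Finally, by admissibility, the successive crossings of two given strands in~$m$
have opposite signs. So two strands cross at most once in a positive or
negative subword.
\end{proof}

We pass to arbitrary words by cutting them at the places where reversing has
stopped.

\begin{lemm} \label{L:Cut}
Let $w$ be a product of at most $k$ blocks, with $k\ge1$. Then $w\rvr w'$
implies $|w'|\le kN+(k-1)E$.
\end{lemm}

\begin{proof}
Call an occurrence of a subword $\s_i\inv\s_j$ a \emph{valley}. Distinct valleys
of a word are disjoint. Hence a valley survives until it is itself reversed,
and, if that ever happens, the step can be performed first without changing the
final word or the number of steps. (This remark is standard; see~\cite{Dia}.)

We use induction on the number of steps from $w$ to~$w'$, for all~$k$ at once.
If there is no step, then $|w'|\le kN$. Otherwise the first step occurs where a
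negative block meets a positive one, say in $w=w_1u\inv v\,w_2$. Perform it.
Then, as long as the word that has replaced $u\inv v$ contains a valley that is
due to be reversed, reverse that valley next. Our sequence becomes
$$w=w_1u\inv v\,w_2\rvr w_1m\,w_2\rvr w',$$
where the second part has fewer steps than the whole and reverses no valley
of~$m$. Write $m=v_1m_0u_1\inv$, where $v_1$ is the longest positive prefix and
$u_1\inv$ is the longest negative suffix. By Lemma~\ref{L:Weight}, $v_1$
and~$u_1\inv$ are blocks and $|m_0|\le E$.

If $m_0$ is empty, then $w_1mw_2$ is a product of at most $k$ blocks, and the
induction hypothesis applies. If not, $m_0$ begins with a negative letter and
ends with a positive one. A valley that meets~$m_0$ then lies inside~$m_0$, so
$m_0$ is never touched. Hence $w'=w'_1m_0w'_2$ with $w_1v_1\rvr w'_1$ and
$u_1\inv w_2\rvr w'_2$. The words $w_1v_1$ and $u_1\inv w_2$ are products of
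$k_1\ge1$ and $k_2\ge1$ blocks with $k_1+k_2\le k$, so the induction hypothesis
gives
\[
|w'|\le k_1N+(k_1-1)E+E+k_2N+(k_2-1)E\le kN+(k-1)E.\qedhere
\]
\end{proof}

\begin{proof}[Proof of Proposition~\ref{P:Bound}(i)]
We may assume $\ell\ge1$. Taking the letters of~$w$ as blocks, we get
$|w'|\le(N+E)\ell$. For $n=2,3,4$, the number $N+E$ is $3$, $13$, $40$, which
is less than~$\frac123^n$. From $n=4$ on, increasing $n$ by one multiplies each
of $N$ and~$E$ by at most~$3$.
\end{proof}


\section{Allowing monotone equivalence}

For $n=2$ no step increases the length, which settles
Proposition~\ref{P:Bound}(iii) in that case. So we assume $n\ge3$.

The \emph{vertices} of a word~$w$ of length~$\ell$ are the braids
$x_0=1,x_1,\ldots,x_\ell$ represented by its prefixes. They form a path in the
Cayley graph, which goes up for~$\dv$ at each positive letter and down at each
negative one. We put
$$t=x_0\vee x_1\vee\cdots\vee x_\ell.$$
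Confining derived words to a fixed part of the Cayley graph is an idea
of~\cite{Dfo}. Here we need only an upper bound, for which the proof is
immediate.

\begin{lemm} \label{L:Below}
If $w'$ comes from~$w$ by right reversing and monotone equivalence, then every
vertex~$y$ of~$w'$ satisfies $y\dv t$.
\end{lemm}

\begin{proof}
A monotone equivalence creates only vertices below the higher end of the
replaced subword. A right reversing step with $i=j$ creates no vertex. One with
$i\ne j$ replaces a path $x\s_i,\,x,\,x\s_j$ by a path that climbs to
$x\s_i\vee x\s_j$ and comes down again, by~(G1). In each case, an upper bound
for the old vertices is an upper bound for the new ones.
\end{proof}

\begin{lemm} \label{L:Height}
Let $r_k$ be the number of negative letters among the first $k$ letters of~$w$,
plus the number of positive letters among the remaining ones. Then
$h(t)-h(x_k)\le(N-1)r_k$ for $0\le k\le\ell$.
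\end{lemm}

\begin{proof}
We first show that
\begin{equation} \label{E:Join}
x\dv z\quad\text{implies}\quad h(z\vee x\s_i)\le h(z)+N-1.
\end{equation}
This is clear for $z=x$. Otherwise $z=z'\s_j$ for some~$j$ and some $z'$ with
$x\dv z'$. By~(G2), we have $z\dv z'\Delta$ and $x\s_i\dv x\Delta\dv z'\Delta$.
Since $h(z'\Delta)=h(z)+N-1$, we get~\eqref{E:Join}.

Now compute $t$ by starting with~$x_k$ and joining, one at a time,
$x_{k+1},\ldots,x_\ell$ and then $x_{k-1},\ldots,x_0$. Each new vertex is
$x\s_i$ or $x\s_i\inv$ for a vertex~$x$ already used. The first case occurs
$r_k$ times and raises $h$ by at most $N-1$ each time, by~\eqref{E:Join}. The
second case changes nothing.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{P:Bound}(ii)]
Write $w'=vu\inv$ with $u,v$ positive. Its path climbs from~$x_0$ to a
vertex~$y$ and descends to~$x_\ell$. We have $y\dv t$ by Lemma~\ref{L:Below},
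and $r_0+r_\ell=\ell$. So Lemma~\ref{L:Height} gives
\[
|w'|=\bigl(h(y)-h(x_0)\bigr)+\bigl(h(y)-h(x_\ell)\bigr)\le(N-1)\ell.\qedhere
\]
\end{proof}

\begin{proof}[Proof of Proposition~\ref{P:Bound}(iii)]
As in~\cite{DW}, we weight edges according to their depth, using powers of~$2$
in place of Fibonacci numbers. An edge with upper end~$y$ gets the weight
$2^{h(t)-h(y)}$. By Lemma~\ref{L:Below}, every edge of~$w'$ weighs at
least~$1$. A monotone equivalence preserves the total weight. A right reversing
step removes two edges of the same weight~$\mu$, and inserts at most four
edges, each of weight at most~$\mu/2$. Hence $|w'|$ is at most the weight
of~$w$. By Lemma~\ref{L:Height}, the latter is at most
$\ell\,2^{(N-1)\ell}\le2^{N\ell}$.
\end{proof}


\section{A smaller constant}

The proofs of Propositions \ref{P:Counter} and~\ref{P:Bound} are complete. We
add that the method of Lemma~\ref{L:Weight} gives more for large~$n$, if one of
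the two old crossings in~\eqref{E:Hexagon} is made to pay for both new ones.

\begin{prop}
In Proposition~\ref{P:Bound}(i), the constant $\frac123^n$ can be replaced by
$N+2N(2n)^{1+\log_2n}$.
\end{prop}

\begin{proof}
In the proof of Lemma~\ref{L:Weight}, give a crossing of $x<y$ with $f$ free
strands the weight $(2f+1)(2n)^g$, where $g=\lfloor\log_2(n/(y-x))\rfloor\ge0$.
Only the step~\eqref{E:Hexagon} needs a new check. Let $g_0$ be the larger of
the exponents~$g$ of the crossings $xy$ and~$yz$. Each of these crossings loses
a free strand, so their total weight drops by at least $2(2n)^{g_0}$. As
$z-x\ge2\min(y-x,z-y)$, the two new crossings~$xz$ have exponent at most
$g_0-1$. As $2f+1<2n$, each of them weighs less than $(2n)^{g_0}$. So the weight
does not increase. Initially it is at most $2N(2n)^{1+\log_2n}$, and this number
can replace~$E$ in Lemmas \ref{L:Weight} and~\ref{L:Cut}.
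\end{proof}

We do not know whether the constant can be taken polynomial in~$n$. The
conjecture that closes~\cite{DW}, in which commutations are the only monotone
equivalences allowed, is not affected by our examples, since both use a
relation of length three.


\end{document}
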